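\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\pv}{\phi_{\mathrm v}}
\newcommand{\cA}{\mathcal A}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\allowdisplaybreaks

\title{Sharp Threshold for the Spectral Butterfly Effect\\ in Thick Braneworlds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Numerical studies of deformed effective potentials have shown that the quasinormal modes of a thick brane are far more sensitive than its ringdown. In this article, we determine when a change of the bulk Lagrangian produces this butterfly effect. We treat every symmetric single-scalar thick brane with an analytic superpotential and a nondegenerate anti-de Sitter vacuum, with full back-reaction. Let the superpotential be deformed with amplitude $\epsilon$ and field-space wave numbers up to $N$. We prove that, as $\epsilon\to0$, a mode $m$ is stable below and unstable above the threshold $N_c=[\ln(1/\epsilon)/S(m)]^{\Delta-3}$. Here $\Delta$ is the conformal dimension of the scalar in the vacuum, and $S$ is given in closed form. This determines the limiting pseudospectrum of the self-consistent deformations, whose boundary is a parabola for the canonical brane. A single sinusoidal ripple creates a new branch of modes on that boundary and removes the original modes just beyond it. We also find the sharp threshold for overtaking of the least-damped mode. In the time domain, the same deformations change the solution by at most $O(N^2\epsilon)$ in the energy norm, for all times, all brane momenta, and initial data of either parity.
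\end{abstract}

\section{Introduction}

A warped extra dimension can localize gravity without being compact~\cite{RS}, and a bulk scalar field turns the localizing wall into a smooth thick brane~\cite{DeWolfe,Gremm,Csaki}. The tensor perturbations of such a brane consist of a graviton zero mode and a Kaluza--Klein continuum. The quasinormal modes (QNMs) of the continuum describe how massive gravitons leak into the bulk~\cite{Seahra,Tan}.

These frequencies characterize a model only if nearby models have nearby spectra. For black holes, small changes of the effective potential can displace the QNMs by large amounts~\cite{Nollert,Jaramillo,Cheung} while leaving the early signal almost intact~\cite{Berti,May}. Jia, Guo, Zhang, and Liu~\cite{Jia} found the same contrast numerically for a canonical thick brane and named it the spectral butterfly effect. They used two families of potential deformations, odd initial data, and zero brane momentum, and they expected the conclusions to extend to other Einstein--matter branes. Later work treated de Sitter branes~\cite{JiadS} and computed the energy-norm pseudospectrum of the canonical brane~\cite{JiaPS}. The latter study allows arbitrary operator perturbations and leaves the self-consistent problem open. Restricting the allowed perturbations is known to shrink the pseudospectrum considerably in the Schwarzschild case~\cite{Wu}.

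A thick brane is specified by a Lagrangian, and its effective potential follows from the field equations. In this article, we therefore ask which small changes of the Lagrangian destroy a given QNM. The answer depends on two numbers, the amplitude $\epsilon$ of the change and the largest wave number $N$ that it contains as a function of the scalar field. The transition occurs at
\begin{equation}\label{Nc}
 N_c(m,\epsilon)=\left[\frac{\ln(1/\epsilon)}{S(m)}\right]^{\Delta-3},
\end{equation}
with $S$ given in Eq.~\eqref{S}. Below $N_c$, no deformation of the class moves the mode appreciably. Above $N_c$, one sinusoidal term suffices to remove it. Both statements are proved for exact solutions of the Einstein--scalar equations, and the reference brane enters $N_c$ only through two constants in the tail of its kink. We then prove that the waveform is insensitive to this transition at all times.

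Several ingredients have antecedents. Sinusoidal perturbations of black-hole potentials were studied numerically in Ref.~\cite{Jaramillo}. Gajic and Warnick showed that regularity of Gevrey type at infinity matters for the definition and stability of QNMs~\cite{GW1,GW2}. On the real frequency axis, the resonance between a wave and a ripple of a scalar potential is familiar from axion monodromy inflation~\cite{Flauger}. Our proofs use exterior complex scaling~\cite{Simon} and, in the time domain, Kato's method of smooth perturbations~\cite{Kato}. To our knowledge, the threshold~\eqref{Nc} and the resulting description of the spectrum are new.

\section{Materials and methods}

We use the action $\int d^5x\sqrt{-g}\,[\frac12R-\frac12(\partial\phi)^2-U(\phi)]$ and the metric $ds^2=e^{2A}(\eta_{\mu\nu}dx^\mu dx^\nu+dz^2)$. A prime denotes the derivative of a function with respect to its argument. Flat branes are generated by an odd scalar superpotential $P(\phi)$ through $U=\frac92P'^2-6P^2$~\cite{DeWolfe}. With $B=e^{-A}$, all field equations follow from
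\begin{equation}\label{bg}
 B'=P(\phi),\qquad \phi'=\frac{3P'(\phi)}{B},\qquad B(0)=1,\quad\phi(0)=0 .
\end{equation}
A tensor perturbation with brane momentum $p$ obeys $\partial_t^2\Psi+(-\partial_z^2+V+p^2)\Psi=0$, where
\begin{equation}\label{V}
 V=W^2-W'=\frac{\frac{15}{4}P(\phi)^2-\frac92P'(\phi)^2}{B^2},\qquad W=\frac{3B'}{2B}.
\end{equation}
Modes with $m^2=\omega^2-p^2$ solve $-\psi''+V\psi=m^2\psi$, and the zero mode is $B^{-3/2}$.

The reference superpotential $P_0$ is any real odd function that is holomorphic in a complex neighborhood $\mathcal O$ of an interval $[-\pv,\pv]$ and satisfies
\begin{equation}\label{hyp}
 P_0'>0\ \text{ on }(-\pv,\pv),\qquad P_0'(\pv)=0,\qquad P_0''(\pv)<0 .
\end{equation}
A subscript $0$ marks reference quantities, and $\delta$ marks differences from them. At large $z$,
\begin{equation}\label{tail}
 B_0\sim\kappa z,\qquad \pv-\phi_0\sim c\,z^{-\gamma},\qquad
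 \kappa=P_0(\pv),\qquad \gamma=-\frac{3P_0''(\pv)}{\kappa},
\end{equation}
with $c>0$. Since $U_0''(\pv)=\kappa^2\gamma(\gamma+4)$, the conformal dimension of the scalar in the anti-de Sitter (AdS) vacuum is $\Delta=4+\gamma$. The family of Ref.~\cite{Jia} has $P_0=bk\sin(\phi/\sqrt{3b})$ and $\gamma=1/b$. We use units $k=1$ for that family, and call $b=1$ the canonical brane.

We deform the theory by $P=P_0+\delta P$. The class $\cA(\epsilon,N)$ consists of all real odd functions holomorphic in $\mathcal O$ with
\begin{equation}\label{class}
 |\delta P(\phi)|\le\epsilon\,e^{N|\im\phi|},\qquad\phi\in\mathcal O .
\end{equation}
It contains every real sine sum with wave numbers at most $N$ that is bounded by $\epsilon$ on the real line~\cite[Thm.~6.2.4]{Boas}. Its simplest member is the \emph{ripple}
\begin{equation}\label{ripple}
 \delta P=\epsilon\sin N\phi .
\end{equation}
The transition takes place in the limit
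\begin{equation}\label{scal}
 \epsilon=e^{-\sigma L},\qquad L=N^{1/(1+\gamma)}\to\infty,\qquad\sigma>0\text{ fixed}.
\end{equation}
In this limit $\delta U$ tends to zero on the real interval together with all its derivatives. Each deformed theory has a smooth, asymptotically AdS brane with a normalizable zero mode, as shown in Supporting Information.

Solving Eq.~\eqref{bg} exactly guarantees the null energy condition, $W'+\frac23W^2\ge0$. A prescribed $\delta W$ need not respect it. For the Type~II profile of Ref.~\cite{Jia} with $a=15$ and $\epsilon=10^{-3}$, substitution at $z=14.5$ gives $3.4\times10^{-5}$ from the reference brane and $-1.2\times10^{-4}$ from the deformation. That particular profile thus has no Einstein--scalar completion.

Let $f(z,m)\sim e^{imz}$ be the outgoing solution at $z\to+\infty$, continued analytically from $\im m>0$. The odd and even QNMs are the zeros of the Jost functions $f(0,m)$ and $f'(0,m)$. We write $F(m)$ for either one, and every statement below holds in each sector. By the symmetry $m\to-\bar m$ it suffices to take $\re m\ge0$. The open quadrant $\re m>0$, $\im m<0$ is denoted by $\Pi$. Constants $C,c'>0$ may depend on $P_0$, $\mathcal O$, $\sigma$, and the set of frequencies under discussion, but not on $N$, $\epsilon$, or $\delta P$.

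\section{Results}
\subsection{Frequency domain: threshold of the butterfly effect}

The kink converts a ripple in field space into a grating with local wave number $N\phi_0'(z)$. A wave is reflected where the Bragg condition
\begin{equation}\label{bragg}
 N\phi_0'(z_*)=2m
\end{equation}
holds. For $m=|m|e^{-i\beta}$ with $0<\beta\le\pi/2$, the relevant root is complex:
\[
 z_*=L[\zeta_*+o(1)],\qquad \zeta_*=\left(\frac{\gamma c}{2m}\right)^{1/(1+\gamma)} .
\]
All powers are principal. We define $G(m)=2m\zeta_*(1+\gamma)/\gamma$ and
\begin{equation}\label{S}
 S(m)=-\im G(m)=\frac{1+\gamma}{\gamma}\,(\gamma c)^{\frac1{1+\gamma}}\,|2m|^{\frac{\gamma}{1+\gamma}}\sin\frac{\gamma\beta}{1+\gamma}.
\end{equation}
The reflection amplitude per unit $\epsilon$ will be
\begin{equation}\label{Theta}
 \Theta_N(m)=\frac{3e^{3\pi i/4}}{2\kappa}\left[\frac{\pi}{(1+\gamma)mz_*}\right]^{1/2}e^{i\Phi_N(m)},\qquad
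 \Phi_N(m)=2mz_*-N\phi_0(z_*).
\end{equation}
Since $\Phi_N=-N\pv+L[G+o(1)]$, its modulus is $|\Theta_N|=e^{L[S+o(1)]}$.

\begin{proposition}\label{prop}
Let $K$ be a compact subset of $\{m\in\Pi:S(m)<(1+\gamma)\sigma\}$. For large $N$, all $m\in K$, all $0<\epsilon\le e^{-\sigma L}$, and all $\delta P\in\cA(\epsilon,N)$,
\begin{equation}\label{upper}
 |F(m)-F_0(m)|\le C\epsilon|\Theta_N(m)| .
\end{equation}
For the ripple, uniformly in the same ranges of $m$ and $\epsilon$,
\begin{equation}\label{master}
 F(m)=F_0(m)+\epsilon\,\Theta_N(m)\,[F_0(-m)+o(1)] .
\end{equation}
\end{proposition}

Here $F_0(-m)\ne0$, because the tensor operator is self-adjoint and nonnegative. The ripple is therefore extremal in its class up to a constant factor. Equation~\eqref{master} is not restricted to the perturbative regime, since it remains valid where its second term is exponentially larger than its first. This is what allows us to follow the spectrum through the transition.

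\begin{theorem}\label{th1}
In the limit~\eqref{scal}, the following statements hold in $\Pi$.
\begin{enumerate}
\item[(a)] \emph{Rigid region.} On compact subsets of $\{S<\sigma\}$, the QNMs converge to the reference QNMs with multiplicity, uniformly over $\cA(\epsilon,N)$, and no others appear. A simple reference mode $m_0$ moves by at most $C\epsilon|\Theta_N(m_0)|$. The ripple moves it by
\begin{equation}\label{shift}
 \delta m=-\epsilon\,\Theta_N(m_0)\,\frac{F_0(-m_0)}{F_0'(m_0)}\,[1+o(1)] .
\end{equation}
\item[(b)] \emph{Fragile region.} Each point with $S(m)>\sigma$ is, for all large $N$, exactly a QNM of some deformation in $\cA(\epsilon,N)$.
\item[(c)] \emph{New branch.} Take a compact arc of the curve $S=\sigma$ on which $F_0\ne0$. In a fixed small neighborhood of the arc, the QNMs of the ripple are simple and form one string, labeled by consecutive integers $j$, with
\begin{equation}\label{string}
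 G(m_j)=\frac{2\pi j}{L}-i\sigma+o(1),\qquad m_{j+1}-m_j=\frac{\pi}{z_*(m_j)}[1+o(1)] .
\end{equation}
\item[(d)] \emph{Removal.} A compact subset of $\{\sigma<S<(1+\gamma)\sigma\}$ contains no QNM of the ripple for large $N$.
\end{enumerate}
\end{theorem}

The union of the spectra of all members of $\cA(\epsilon,N)$ is the self-consistent pseudospectrum. By (a) and (b), its limit in $\Pi$ is the reference spectrum together with the region $S\ge\sigma$. Since $N/N_c=(S/\sigma)^{1+\gamma}$, this is the threshold~\eqref{Nc}. Below threshold, the largest displacement of a simple mode is
\begin{equation}\label{holder}
 |\delta m|=\epsilon^{\,1-(N/N_c)^{1/(\Delta-3)}+o(1)} ,
\end{equation}
and the exponent falls to zero at $N_c$. The phase of $\Theta_N$ rotates as $N$ increases, so Eq.~\eqref{shift} describes an outward spiral. It is the analogue of the spiral seen in Ref.~\cite{Jia}.

Theorem~\ref{th1} concerns bounded sets away from the axes. To identify the least-damped mode, we must also control long-lived modes of very small or very large mass. For $\mu>0$, let $\Pi_\mu=\{m\ne0:\re m\ge0,\ -\mu\le\im m\le0\}$. The reference brane has finitely many QNMs in this half-strip.

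\begin{theorem}\label{th2}
Consider the limit~\eqref{scal}. If $S(-i\mu)<\sigma$, every QNM in $\Pi_\mu$ lies within $o(1)$ of a reference QNM in $\Pi_\mu$, uniformly over $\cA(\epsilon,N)$. If $S(-i\mu)>\sigma$, the ripple has at least $c'L$ QNMs in $\Pi_\mu$.
\end{theorem}

Let $m_1\in\Pi$ be the least-damped reference mode. Theorem~\ref{th2} shows that it can be overtaken by a new branch once $N$ exceeds
\begin{equation}\label{Nov}
 N_{\mathrm{ov}}=\left[\frac{\ln(1/\epsilon)}{S(-i|\im m_1|)}\right]^{\Delta-3},
\end{equation}
and not before. At fixed $\im m$, the function $S$ decreases with $\re m$, because $\im G'=2\im\zeta_*>0$. Hence $N_{\mathrm{ov}}<N_c(m_1,\epsilon)$ for every brane of our class. Overtaking always sets in while the original mode is still pinned to its unperturbed value.

\subsection{Time domain: resilience at all times}

Set $Q=\partial_z+W$ and
\[
 D=\begin{pmatrix}0&Q^\dagger\\ Q&0\end{pmatrix},\qquad
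 \mathbf Y=(\partial_t\Psi,\;Q\Psi,\;p\Psi).
\]
The upper block of $D^2$ is $-\partial_z^2+V$, and the $L^2$ norm of $\mathbf Y$ is the conserved energy norm. The next result needs no analyticity of $\delta P$. The $C^2$ norm is taken on a fixed real neighborhood of $[-\pv,\pv]$.

\begin{theorem}\label{th3}
For every real odd $\delta P$ with sufficiently small $C^2$ norm and every bounded Borel function $\chi$,
\begin{equation}\label{func}
 \|\chi(D)-\chi(D_0)\|\le C\,\|\delta P\|_{C^2}\,\sup|\chi| .
\end{equation}
Consequently, solutions on the two backgrounds with the same Cauchy data satisfy
\begin{equation}\label{wave}
 \sup_{t\in\mathbb R}\|\mathbf Y(t)-\mathbf Y_0(t)\|\le C\,\|\delta P\|_{C^2}\big(\|\mathbf Y_0(0)\|+\|\Psi(0)\|\big),
\end{equation}
with $C$ independent of $p$ and of the data.
\end{theorem}

The estimate covers the zero mode, the prompt signal, all echoes, and the tail. For data in $H^2\times H^1$, a bound of the same order holds for $\partial_t\Psi$ pointwise, uniformly in time and in the extraction point. On $\cA(\epsilon,N)$ we have $\|\delta P\|_{C^2}\le CN^2\epsilon$. At threshold the waveform error is therefore $O(\epsilon\ln^{2(\Delta-3)}(1/\epsilon))$.

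\subsection{Frequency-domain/time-domain comparison}

For the canonical brane, $\phi_0=\sqrt3\arctan z$, $\kappa=\gamma=1$, and $c=\sqrt3$. Let $n=\sqrt3N$, so that the ripple is the $n$th harmonic of $P_0=\sin(\phi/\sqrt3)$. Then $z_*=(n/2m-1)^{1/2}$ and $\Phi_N=-n\pi/2+2\sqrt{2nm}+O(n^{-1/2})$, which gives
\begin{equation}\label{canon}
 |\Theta_N(m)|=\frac{3\sqrt\pi}{2(2n|m|)^{1/4}}\exp\left[2\sqrt{n(|m|-\re m)}\right][1+o(1)] .
\end{equation}
The boundary of the pseudospectrum, which carries the new branch, is the parabola
\begin{equation}\label{parabola}
 |m|-\re m=\frac{\ln^2(1/\epsilon)}{4n}.
\end{equation}
Taking the fundamental mode $m_1=0.997018-0.526365i$ from Ref.~\cite{Jia}, we obtain the three regimes of Table~\ref{tab}. The spectrum changes qualitatively twice, whereas the waveform obeys the same bound throughout.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\hline
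$n/\ln^2(1/\epsilon)$ & Original mode $m_1$ & Least-damped mode & Waveform error\\
\hline
below $0.475$ & persists & continuation of $m_1$ & $O(\epsilon\ln^4(1/\epsilon))$\\
$0.475$ to $1.917$ & persists & new & $O(\epsilon\ln^4(1/\epsilon))$\\
$1.917$ to $7.668$ & removed & new & $O(\epsilon\ln^4(1/\epsilon))$\\
\hline
\end{tabular}
\caption{Effect of the ripple on the canonical brane as $\epsilon\to0$. The boundaries are $1/(4|\im m_1|)$, $1/[4(|m_1|-\re m_1)]$, and $1/(|m_1|-\re m_1)$. The value of $m_1$ and its identification as the least-damped reference mode are the only numerical inputs.}
\label{tab}
\end{table}

\section{Discussion and conclusion}

We have proved that a fragile spectrum and a resilient ringdown coexist on every brane satisfying Eq.~\eqref{hyp}, under deformations that solve the Einstein--scalar equations exactly. The fragility has a definite cost. To destroy a mode with a correction of size $\epsilon$, the superpotential must vary on field scales of order $[\ln(1/\epsilon)]^{3-\Delta}$ or shorter. A small correction of fixed bandwidth cannot do so, although the pseudospectrum for general operator perturbations is broad~\cite{JiaPS}. The stability of a QNM is thus tied to the shortest field scale in the bulk theory.

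The frequency-domain results are asymptotic as $\epsilon\to0$, and we have not tested numerically how quickly the limits are approached. We do not describe the spectrum of an individual ripple for $S\ge(1+\gamma)\sigma$, where the background itself responds nonlinearly at the complex Bragg point. Scalar perturbations, asymmetric or curved branes, and modified gravity are outside the scope of the proofs.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\section*{\centering Supporting Information}

\section{Deformed backgrounds and zero-mode localization}

By parity we may take $z\ge0$. In the variables $s=\ln z$, $\xi=B/z$, and $X=(\xi,\phi)$, Eq.~\eqref{bg} is autonomous:
\begin{equation}\label{auto}
 \dot\xi=P(\phi)-\xi,\qquad\dot\phi=3P'(\phi)/\xi .
\end{equation}
The reference system has the fixed point $X_{\mathrm v}=(\kappa,\pv)$, with Jacobian $\operatorname{diag}(-1,-\gamma)$. We write $x_0=\pv-\phi_0$.

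\begin{lemma}\label{L1}
The reference solution is holomorphic in a sector $|z|\ge R_0$, $|\arg z|\le3\pi/4$, where $\xi_0\to\kappa$ and $z^\gamma x_0\to c>0$ uniformly as $|z|\to\infty$. If $\|\delta P\|_{C^2}$ is small, the deformed brane is asymptotically AdS, and on the real axis
\begin{gather}
 |\delta\phi|+|\delta A|+(1+z)|\delta W|+(1+z)^2|\delta V|\le C\|\delta P\|_{C^1},\label{real}\\
 \|\delta W\|_{L^1}\le C\|\delta P\|_{C^2}.\label{L1W}
\end{gather}
\end{lemma}

\begin{proof}
In the proper coordinate $dy=dz/B$ we have $d\phi_0/dy=3P_0'$, so $\phi_0$ increases to $\pv$. Hence $B_0'\to\kappa$ and $X_0\to X_{\mathrm v}$, exponentially in $s$. Along an arc of fixed $|z|$, the variable $s$ changes by a bounded imaginary amount. By Gronwall's inequality, $X_0$ continues along the arc and $|X_0-X_{\mathrm v}|$ grows by at most a constant factor. The equation $\partial_s\ln x_0=-\gamma+O(|X_0-X_{\mathrm v}|)$ now gives the asymptotics of $x_0$. By Cauchy's formula they may be differentiated in smaller sectors.

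On a bounded interval of $z$, the deformed estimates follow from Gronwall's inequality. For large $z$, the point $X_0$ lies well inside a ball around $X_{\mathrm v}$ in which the symmetric parts of both Jacobians are at most $-\lambda<0$. Thus $\partial_s|\delta X|\le-\lambda|\delta X|+C\|\delta P\|_{C^1}$, which with Eq.~\eqref{V} proves Eq.~\eqref{real}.

The velocity $\dot X$ solves the linearized equation, so $|\dot X|\le Ce^{-\lambda s}$. The solution therefore tends to a fixed point, which is an AdS vacuum. The two Jacobians along the solutions differ by $O(\|\delta P\|_{C^2})$, so $|\delta\dot X|\le C\|\delta P\|_{C^2}(1+s)e^{-\lambda s}$. Since $zW=\frac32(1+\dot\xi/\xi)$, integration over $s$ gives Eq.~\eqref{L1W}.
\end{proof}

In particular $B\asymp1+|z|$, so the zero mode $B^{-3/2}$ is normalizable. Also $|W|\le C(1+|z|)^{-1}$ and $|W'|\le C(1+|z|)^{-2}$.

For $\delta P\in\cA(\epsilon,N)$, define
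\[
 q(z)=\epsilon\,e^{N|\im\phi_0(z)|},
\]
and let $\bar q(z)$ be the maximum of $q$ on the arc from $|z|$ to $z$.

\begin{lemma}\label{L2}
Let $N$ be large, $z=re^{i\alpha}$, $r\ge R_0$, $0\le\alpha\le3\pi/4$, and $\bar q(z)\le N^{-3}$. The deformed solution continues holomorphically along the arc to $z$, and
\begin{gather}
 |\delta X(z)|\le CN\Big(\epsilon+\int_0^\alpha q(re^{i\alpha'})\,d\alpha'\Big),\qquad
 |\delta V(z)|\le\frac{CN\bar q(z)}{|z|^2},\label{crude}\\
 \delta V=-\frac{3\phi_0'\,\delta P'(\phi_0)}{B_0}+\frac{1}{z^2}\,O\big(q+|\delta\xi|+|x_0\,\delta\phi|+N^2\bar q^{\,2}\big).\label{fine}
\end{gather}
\end{lemma}

\begin{proof}
As long as $|\delta X|\le1/N$, Cauchy's estimate on discs of radius $1/N$ gives $|\delta P^{(j)}(\phi)|\le CN^jq$ for $j\le2$. Equation~\eqref{auto} then yields $|\partial_\alpha\delta X|\le C|\delta X|+CNq$, with initial value $O(N\epsilon)$ by Lemma~\ref{L1}. This gives the first bound. That bound is $O(N^{-2})$, so the condition $|\delta X|\le1/N$ is never violated. Because $P_0'(\phi_0)=O(x_0)$,
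\begin{align}
 P(\phi)-P_0(\phi_0)&=O(q+|x_0\,\delta\phi|+N^2\bar q^{\,2}),\label{dP}\\
 P'(\phi)-P_0'(\phi_0)&=\delta P'(\phi_0)+O(|\delta\phi|).\nonumber
\end{align}
Substituting into Eq.~\eqref{V} and using $\phi_0'=3P_0'(\phi_0)/B_0$ gives the remaining estimates.
\end{proof}

\section{The Jost function}

\subsection*{Definition.}
For $\epsilon\le e^{-\sigma L}$ and each large $N$, the hypothesis of Lemma~\ref{L2} holds at sufficiently large $|z|$. Thus $V$ is holomorphic and $O(z^{-2})$ in a sector at infinity. There $g=e^{-imz}f$ is the solution of
\begin{equation}\label{volt}
 g(z)=1+\int_z^{e^{i\theta}\infty}\frac{e^{2im(z'-z)}-1}{2im}\,V(z')g(z')\,dz',\qquad\im(me^{i\theta})\ge0,
\end{equation}
where the path is the half-line from $z$ in the direction $e^{i\theta}$. The kernel is bounded by $1/|m|$, so the Neumann series converges. By Cauchy's theorem the result does not change when the half-line is rotated through allowed directions. This is the standard continuation of $f$ in $m$~\cite{Simon,Olver}. The solution may be carried to $z=0$ along any path that can be deformed to the real axis within the domain of holomorphy of $V$.

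\subsection*{The contour.}
Fix $m=|m|e^{-i\beta}$ with $0<\beta\le\pi/2$, and set $\mu=|\im m|$ and $\Phi(z)=2mz-N\phi_0(z)$. By Lemma~\ref{L1},
\[
 L^{-1}[\Phi(L\zeta)+N\pv]\to2m\zeta+c\zeta^{-\gamma}
\]
locally uniformly. The limit has a nondegenerate critical point at $\zeta_*$, with critical value $G(m)$ and $\arg\zeta_*=\alpha_*=\beta/(1+\gamma)$. Hurwitz's theorem gives the root $z_*$ of Eq.~\eqref{bragg}, holomorphic in $m$, and
\begin{equation}\label{Phi2}
 \Phi''(z_*)=\frac{2m(1+\gamma)}{z_*}[1+o(1)],\qquad
 \partial_m\Phi_N=2z_*,\qquad\partial_N\Phi_N=-\phi_0(z_*).
\end{equation}

Let $\ell=R+e^{i\beta}\mathbb R_+$ be the half-line through $z_*$ that starts at a real point $R$. Let $\Lambda$ be the closed wedge between $\ell$ and $[R,\infty)$. We integrate along $\Gamma=[0,R]\cup\ell$. On $\ell$, the modulus $|e^{2imz}|=e^{2\mu R}$ is constant, and
\begin{equation}\label{muR}
 2\mu R=-\im(2mz_*)=L\left[\frac{\gamma S}{1+\gamma}+o(1)\right].
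\end{equation}
Since $\beta\le\pi/2$, the arc from $|z|$ to any $z\in\Lambda$ stays in $\Lambda$.

\begin{lemma}\label{L3}
We have
\begin{equation}\label{supq}
 \sup_\Lambda q=\epsilon\exp\left\{L\left[\frac{S}{1+\gamma}+o(1)\right]\right\}.
\end{equation}
If $S(m)<(1+\gamma)\sigma$ and $\epsilon\le e^{-\sigma L}$, then $V$ is holomorphic on $\Lambda$, and $J=\int_\ell|\delta V||dz|$ satisfies
\begin{equation}\label{J}
 J\to0,\qquad Je^{2\mu R}\le C\epsilon|\Theta_N| .
\end{equation}
For the ripple, moreover,
\begin{equation}\label{saddle}
 \frac1{2im}\int_\ell\delta V\,e^{2imz}dz=\epsilon\,\Theta_N[1+o(1)] .
\end{equation}
These statements are uniform on compact sets of such $m$.
\end{lemma}

\begin{proof}
On $\Lambda$ we have $N|\im\phi_0|=Lc|\im\zeta^{-\gamma}|+o(L)$ uniformly, where $\zeta=z/L$. A point $\zeta=re^{i\alpha}$ of the limiting wedge obeys $r\sin(\beta-\alpha)\ge d$, where $d=|\zeta_*|\sin(\beta-\alpha_*)$. Therefore
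\[
 |\im\zeta^{-\gamma}|\le d^{-\gamma}\sin^\gamma(\beta-\alpha)\,|\sin\gamma\alpha| .
\]
For $0<\alpha<\min(\beta,\pi/\gamma)$, the right side is strictly log-concave. Its logarithmic derivative $\gamma[\cot\gamma\alpha-\cot(\beta-\alpha)]$ vanishes at $\alpha_*$. For $\alpha>\pi/\gamma$, lowering $\alpha$ by $\pi/\gamma$ increases any nonzero value. Hence $c|\im\zeta^{-\gamma}|$ has its unique maximum on the wedge at $\zeta_*$, with value $S/(1+\gamma)$. This proves Eq.~\eqref{supq}, and Lemma~\ref{L2} applies throughout $\Lambda$.

Split $\ell$ into the segment $|z-z_*|\le d_1L$, with $d_1$ small and fixed, and the remainder. The modulus $|z|$ increases along $\ell$, so arcs ending on the remainder stay a distance of order $L$ from $z_*$. On the remainder, therefore, $\bar q\le q(z_*)e^{-c'L}$. By Eq.~\eqref{crude}, it contributes an exponentially small fraction of $q(z_*)$ to $J$.

Now take $z$ on the segment. Since $\gamma\alpha_*<\pi/2$, along the whole arc to $z$ we have
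\[
 \partial_\alpha(N\im\phi_0)=N\gamma c\,r^{-\gamma}[\cos\gamma\alpha+o(1)]\ge c'L .
\]
Thus $q$ increases along the arc, $\int q\,d\alpha'\le Cq(z)/L$, and $N\epsilon\le q(z)$. Also $|x_0|\le CL/N$ on the arc. Equation~\eqref{crude} then gives $|x_0\,\delta\phi|\le Cq(z)$ along it, so the left side of Eq.~\eqref{dP} is $O(q(z))$. Integrating the first equation in~\eqref{auto} gives $|\delta\xi|\le Cq(z)$. Equation~\eqref{fine} reduces to
\begin{equation}\label{near}
 \delta V=-\frac{3\phi_0'\,\delta P'(\phi_0)}{B_0}+O(q/L^2)=O(q/L).
\end{equation}

By Eq.~\eqref{Phi2}, the argument of $e^{2i\beta}\Phi''(z_*)$ tends to $\gamma\beta/(1+\gamma)\in(0,\pi/2)$. Since $\Phi'(z_*)=0$ and $\im(mz)$ is constant on $\ell$, it follows that
\[
 q(z)\le q(z_*)\,e^{-c'|z-z_*|^2/L}
\]
on the segment. Hence $J\le CL^{-1/2}q(z_*)\to0$. The identity $q(z_*)e^{2\mu R}=\epsilon|e^{i\Phi_N}|$ gives Eq.~\eqref{J}.

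For the ripple, $\im\phi_0>0$ on the segment, and $\delta P'(\phi_0)=\frac12\epsilon Ne^{-iN\phi_0}$ up to an exponentially small relative error. At $z_*$ the coefficient $-3\epsilon N\phi_0'/(2B_0)$ equals $-3\epsilon m[1+o(1)]/(\kappa z_*)$. Substitute $z=z_*+e^{i\beta}\sqrt L\,\tau$ and use dominated convergence. The integral of $e^{i\Phi}$ contributes $e^{i\pi/4}(2\pi)^{1/2}\Phi''(z_*)^{-1/2}e^{i\Phi_N}$. Multiplying these factors and dividing by $2im$ gives Eq.~\eqref{saddle}.
\end{proof}

\subsection*{Proof of Proposition~\ref{prop}.}
Let $f_\pm(z)=f_0(z,\pm m)$. Equation~\eqref{volt} with $\theta=\beta$ applies to both signs. It gives $f_\pm=e^{\pm imz}[1+O(1/|z|)]$ on $\ell$ and at large real $z$. Write
\[
 f=\sa f_++\sbb f_-,\qquad f'=\sa f_+'+\sbb f_-' .
\]
Then
\begin{equation}\label{ab}
 \sa'=\frac{\delta V}{2im}f_-f,\qquad \sbb'=-\frac{\delta V}{2im}f_+f,
\end{equation}
and $(\sa,\sbb)\to(1,0)$ at the far end of $\ell$.

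On $\ell$ we have $|f_\pm|\le Ce^{\pm\mu R}$. Gronwall's inequality for $(\sa,e^{-2\mu R}\sbb)$ gives $|\sa-1|+e^{-2\mu R}|\sbb|\le CJ$. Consequently $f=e^{imz}[1+o(1)]$ on $\ell$, and
\begin{equation}\label{bR}
 \sbb(R)=\frac1{2im}\int_\ell\delta V\,e^{2imz}dz+o(\epsilon|\Theta_N|).
\end{equation}

On $[0,R]$ we have $|f_\pm|\le Ce^{\pm\mu z}$ and $\int|\delta V|\le CN\epsilon$. Let $M=\sup_{[0,R]}|\sbb|$. Integrating Eq.~\eqref{ab} backward from $R$, first for $\sa$ and then for $\sbb$, gives
\[
 |\sa(z)-\sa(R)|\le CN\epsilon\,(1+e^{-2\mu z}M),\qquad
 |\sbb(z)-\sbb(R)|\le CN\epsilon\,(e^{2\mu R}+M).
\]
By Eq.~\eqref{muR}, $e^{2\mu R}\to\infty$ and $Ne^{2\mu R}=o(|\Theta_N|)$. Together with Eq.~\eqref{J}, this yields
\[
 M\le C\epsilon|\Theta_N|,\qquad\sa(0)=1+o(\epsilon|\Theta_N|),\qquad\sbb(0)=\sbb(R)+o(\epsilon|\Theta_N|).
\]
In either sector, $F(m)=\sa(0)F_0(m)+\sbb(0)F_0(-m)$. This proves Eq.~\eqref{upper}, and Eqs.~\eqref{saddle} and~\eqref{bR} give Eq.~\eqref{master}.\qed

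\section{Location of the quasinormal modes}

\subsection*{Proof of Theorem~\ref{th1}.}
(a) Where $S<\sigma$, the product $\epsilon\Theta_N$ is exponentially small, so convergence follows from Eq.~\eqref{upper} and Rouch\'e's theorem. For a simple zero, apply that theorem on the circle $|m-m_0|=C_1\epsilon|\Theta_N(m_0)|$ with $C_1$ large. On this disc $\Theta_N(m)/\Theta_N(m_0)\to1$, because $\partial_m\ln\Theta_N=O(L)$. Expanding $F_0$ in Eq.~\eqref{master} then gives Eq.~\eqref{shift}.

(b) If $F_0(m)=0$, take $\delta P=0$. Otherwise write $-F_0(m)/F_0(-m)=\rho e^{i\theta_0}$ and consider
\[
 \delta P=\epsilon'\sin N'\phi,\qquad N-\frac{6\pi}{\pv}\le N'\le N,\qquad
 \epsilon'=\frac{\rho\,e^{h}}{|\Theta_{N'}(m)|},\qquad|h|\le1 .
\]
Since $\epsilon'=e^{-L[S(m)+o(1)]}$, these deformations belong to $\cA(\epsilon,N)$. Proposition~\ref{prop} applies to them with any exponent between $S(m)/(1+\gamma)$ and $S(m)$ in place of $\sigma$. For a continuous choice of $\theta(N')=\arg\Theta_{N'}(m)$, it gives
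\[
 1-F(m)/F_0(m)=\exp\{h+i[\theta(N')-\theta_0]+o(1)\}.
\]
The error is continuous in $(h,N')$, by dominated convergence in Eq.~\eqref{volt}. By Eq.~\eqref{Phi2}, $\theta$ changes by $6\pi+o(1)$ across the range of $N'$. We may thus choose $\theta_0$ modulo $2\pi$ and a subinterval at whose ends $\theta=\theta_0\pm1$. On the resulting rectangle, the real and imaginary parts of the exponent change sign between opposite sides. The Poincar\'e--Miranda theorem gives a point where the exponent vanishes, and there $F(m)=0$.

(c) The map $G$ is conformal on $\Pi$. Use $w=G(m)+i\sigma$ as a coordinate, so that the arc becomes a real interval. Surround it by a thin rectangle on which $F_0\ne0$ and Proposition~\ref{prop} applies. By Eq.~\eqref{master}, the function $1-F/F_0$ has no zeros there and can be written as $e^{iLw_N(w)}$ with $w_N$ holomorphic. After reducing $N\pv$ modulo $2\pi$, we have $w_N(w)\to w$ uniformly. On a smaller rectangle $w_N'\to1$, so $w_N$ is injective. By Rouch\'e's theorem it takes every value in a slightly smaller rectangle. The zeros of $F$ are the solutions of $w_N=2\pi j/L$ and are simple. Since $G'=2\zeta_*$, Eq.~\eqref{string} follows.

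(d) Here $|\epsilon\Theta_N|\to\infty$ uniformly, while $|F_0(-m)|$ is bounded below. The second term of Eq.~\eqref{master} therefore dominates.\qed

\subsection*{Small masses.}
For a mode function $u$, put $v=(u'+Wu)/m$. Then
\begin{equation}\label{dirac}
 u'=-Wu+mv,\qquad v'=Wv-mu .
\end{equation}
Odd modes have $u(0)=0$, and even modes have $v(0)=0$. The next lemma is used for both Theorem~\ref{th2} and Theorem~\ref{th3}.

\begin{lemma}\label{L4}
Let $\Gamma$ be $[0,\infty)$, or $[0,R]\cup(R+i\mathbb R_+)$ with $R$ large, and suppose $|B|\asymp1+|z|$ on $\Gamma$. Let $(u,v)$ be a nonzero odd or even solution. If $\tau>0$ is small, $0<|m|\le\tau^3$, and $z_1\in\Gamma$ satisfies $|mz_1|=\tau$, then
\[
 |u(z_1)|\le C\tau|v(z_1)|,\qquad|u(z)|+|v(z)|\le C|v(z_1)|
\]
for $z$ between $0$ and $z_1$. The constant is independent of $\tau$, $m$, and $R$.
\end{lemma}

\begin{proof}
Set $g_1=B^{3/2}u$ and $g_2=B^{-3/2}v$, so that $g_1'=mB^3g_2$ and $g_2'=-mB^{-3}g_1$. Normalize $(g_1,g_2)(0)$ to $(0,1)$ or $(1/m,0)$. Then
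\[
 g_2(z)=g_2(0)-mg_1(0)\int_0^zB^{-3}dz'-m^2\int_0^zB^{-3}(z')\int_0^{z'}B^3g_2\,dz''\,dz' .
\]
The last term defines an operator of norm $O(\tau^2)$ on bounded functions up to $z_1$. The sum of the first two terms is bounded. At $z_1$ it is also bounded away from zero, since $B>0$ on the real part of $\Gamma$ and the vertical part contributes $O(R^{-2})$. Hence $|g_2|\le C$ and $|g_2(z_1)|\ge c'$. It follows that $|v(z_1)|\asymp|z_1|^{3/2}$ and
\[
 |v(z)|\le C(1+|z|)^{3/2},\qquad |u(z)|\le C|m|^{-1}(1+|z|)^{-3/2}+C|m|(1+|z|)^{5/2}.
\]
Both claims follow from $|m|\le\tau^3$.
\end{proof}

\subsection*{Proof of Theorem~\ref{th2}.}
Suppose first that $S(-i\mu)>\sigma$. The curve $S=\sigma$ then ends on the imaginary axis above $-i\mu$. It has an arc in the interior of $\Pi_\mu$ on which $F_0\ne0$, and Theorem~\ref{th1}(c) applies.

Now suppose that $S(-i\mu)<\sigma$. For all $m\in\Pi_\mu$ we use the contour $\Gamma$ belonging to the point $-i\mu$, whose half-line is vertical. This direction is allowed in Eq.~\eqref{volt}. Equations~\eqref{real}, \eqref{crude}, \eqref{muR}, and~\eqref{supq} give
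\begin{equation}\label{small}
 e^{2\mu R}|\delta V(z)|\le e^{-c'L}(1+|z|)^{-2},\qquad z\in\Gamma .
\end{equation}
For $z_1\in\Gamma$, let $\Gamma_1$ be the part of $\Gamma$ beyond $z_1$ and set $I=|m|^{-1}\int_{\Gamma_1}(|V|+|V_0|)|dz|$. At $z_1$,
\begin{equation}\label{comp}
 |f-f_0|+\frac{|f'-f_0'|}{|m|}\le\frac{Ce^{CI}e^{2\mu R}}{|m|}\int_{\Gamma_1}|\delta V||dz| .
\end{equation}
Indeed, on the vertical part this follows from Eq.~\eqref{volt}, with the factor $|e^{imz}|\le e^{\mu R}$. On the real part, the free propagator of $(f,f'/m)$ has norm at most $e^{\mu|z-z'|}$, and Gronwall's inequality supplies at most one more factor $e^{\mu R+CI}$.

Fix $\delta_0>0$. With $z_1=0$, Eqs.~\eqref{small} and~\eqref{comp} show that $f(0,m)$ and $f'(0,m)/m$ converge to their reference values uniformly on $\Pi_\mu\cap\{|m|\ge\delta_0\}$. The estimate~\eqref{comp} also compares $V_0$ with the zero potential on the fixed contour $R=R_0$. It shows that the reference values tend to $1$ and $i$ as $|m|\to\infty$. They therefore have finitely many zeros in this set and are bounded below away from those zeros. This proves the claim for $|m|\ge\delta_0$.

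It remains to exclude a sequence of QNMs with $m\to0$ and $N\to\infty$. Fix a small $\tau$, choose $z_1\in\Gamma$ with $|mz_1|=\tau$, and put $w=mz_1$. Then $I\le C/\tau$, and the right side of Eq.~\eqref{comp} tends to zero. Furthermore $z^2V_0\to15/4$ at infinity and $z_1W(z_1)\to3/2$. Rescale Eq.~\eqref{volt} for $f_0$ on the vertical half-line from $z_1$. By dominated convergence, $f_0$ approaches the outgoing solution for the potential $15/(4z^2)$. Thus, for $u=f$,
\[
 (u,v)(z_1)=e^{5\pi i/4}\sqrt{\pi w/2}\,\big(H_2^{(1)}(w),\,H_1^{(1)}(w)\big)+o(1).
\]
For small $w$ we have $H_1^{(1)}/H_2^{(1)}\sim w/2$, so $|v(z_1)|<|u(z_1)|$. A QNM is odd or even, and Lemma~\ref{L4} gives $|u(z_1)|\le C\tau|v(z_1)|$. This is a contradiction once $C\tau<1$. The case $\delta P=0$ shows that the reference QNMs do not accumulate at zero either.\qed

\section{Time-domain estimates}

\subsection*{Bounded scattering states.}
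For real $m\ne0$, let $(u,v)$ be the odd or even solution of Eq.~\eqref{dirac} for which $E_m=u^2+v^2$ equals $1$ at $z=0$. We claim that
\begin{equation}\label{Ebound}
 E_m(z)\le C\,E_m(\infty)
\end{equation}
for all $z$ and $m$, uniformly over small deformations. Equation~\eqref{dirac} gives
\[
 E_m'=2W(v^2-u^2),\qquad\left(E_m-\frac{2Wuv}{m}\right)'=-\frac{2W'uv}{m}.
\]
Choose $C_1$ with $|W|\le C_1/(1+z)$ and $|W'|\le C_1/(1+z)^2$. Where $|m|(1+z)\ge2C_1$, the quantity in parentheses lies between $E_m/2$ and $3E_m/2$, and its logarithm varies by at most $1$. Thus $E_m(\infty)$ exists, locally uniformly in $m\ne0$, and is comparable to $E_m(z)$ in this region.

Fix $\tau$ as in Lemma~\ref{L4}. The inequality $|E_m'|\le2|W|E_m$ extends the comparison to the region $|m|(1+z)\ge\tau^3$, at the cost of a fixed factor. This covers all $z$ if $|m|\ge\tau^3$, and all $z\ge\tau/|m|$ otherwise. Lemma~\ref{L4} covers the rest, which proves Eq.~\eqref{Ebound}.

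\subsection*{Proof of Theorem~\ref{th3}.}
In each parity sector, $D$ is a Dirac operator on a half-line. If $W$ is set to zero beyond $z=Z$, its spectral measure is $dm/[\pi E_m(Z)]$, and these measures converge weakly to that of $D$ as $Z\to\infty$. This is the Bernstein--Szeg\H{o} approximation; see Ref.~\cite{Denisov}. Away from $m=0$, the spectral measure of $D$ is therefore $dm/[\pi E_m(\infty)]$. The kernel of $D$ is spanned by the unit vector $\mathbf e\propto(B^{-3/2},0)$. For $Y\perp\mathbf e$, the eigenfunction expansion, Plancherel's theorem in $t$, and Eq.~\eqref{Ebound} give, for almost every $z$,
\begin{equation}\label{smooth}
 \int_{-\infty}^{\infty}|(e^{-itD}Y)(z)|^2\,dt\le C\|Y\|^2 .
\end{equation}
The same holds for $D_0$ and $\mathbf e_0$.

Let $T(t)=e^{-itD}-e^{-itD_0}$. The difference $D-D_0$ is the off-diagonal matrix with entries $\delta W$. For $Y_1\perp\mathbf e$ and $Y_2\perp\mathbf e_0$, Duhamel's formula, the Cauchy--Schwarz inequality in time, and Eq.~\eqref{smooth} yield
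\[
 |\langle Y_1,T(t)Y_2\rangle|\le C\|\delta W\|_{L^1}\|Y_1\|\|Y_2\| .
\]
For the zero modes, $T(t)\mathbf e_0=(e^{-itD}-1)(\mathbf e_0-\mathbf e)$, and similarly for $T(t)^\dagger\mathbf e$. Also $\|\mathbf e-\mathbf e_0\|\le C\sup|\delta A|$. By Lemma~\ref{L1},
\[
 \sup_t\|T(t)\|\le\nu,\qquad\nu=C\|\delta P\|_{C^2}.
\]

Let $\Omega$ be a weak limit point of the averages $t_1^{-1}\int_0^{t_1}e^{itD}e^{-itD_0}dt$ as $t_1\to\infty$. Then $\|\Omega-1\|\le\nu$ and $e^{itD}\Omega=\Omega e^{itD_0}$. Hence $\chi(D)\Omega=\Omega\chi(D_0)$ for every bounded Borel $\chi$, and
\[
 \chi(D)-\chi(D_0)=\chi(D)(1-\Omega)+(\Omega-1)\chi(D_0).
\]
This proves Eq.~\eqref{func}.

Put $\omega=(D^2+p^2)^{1/2}$. The components of $\mathbf Y(t)$ are obtained from those of $\mathbf Y(0)$ by blocks of the operators
\[
 \cos t\omega,\qquad\frac{D\sin t\omega}{\omega},\qquad\frac{p\sin t\omega}{\omega}.
\]
Each is a function of $D$ bounded by $1$, for all $t$ and $p$. The initial vectors on the two backgrounds differ only by $\delta W\,\Psi(0)$. Equations~\eqref{func} and~\eqref{real} therefore give Eq.~\eqref{wave}.

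For data in $H^2\times H^1$, apply the same estimate to the solution $\partial_t\Psi$. Its Cauchy data on the two backgrounds differ by $\delta V\,\Psi(0)$, whose contribution is controlled by energy conservation. The two estimates together bound the difference of $\partial_t\Psi$ in $H^1$, and hence pointwise, with a constant that depends on $p$ and the data.\qed

\begin{thebibliography}{99}\small
\bibitem{RS} L.~Randall and R.~Sundrum, Phys. Rev. Lett. \textbf{83}, 4690 (1999).
\bibitem{DeWolfe} O.~DeWolfe, D.~Z.~Freedman, S.~S.~Gubser, and A.~Karch, Phys. Rev. D \textbf{62}, 046008 (2000).
\bibitem{Gremm} M.~Gremm, Phys. Lett. B \textbf{478}, 434 (2000).
\bibitem{Csaki} C.~Cs\'aki, J.~Erlich, T.~J.~Hollowood, and Y.~Shirman, Nucl. Phys. B \textbf{581}, 309 (2000).
\bibitem{Seahra} S.~S.~Seahra, Phys. Rev. D \textbf{72}, 066002 (2005).
\bibitem{Tan} Q.~Tan, W.-D.~Guo, and Y.-X.~Liu, Phys. Rev. D \textbf{106}, 044038 (2022).
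\bibitem{Nollert} H.-P.~Nollert, Phys. Rev. D \textbf{53}, 4397 (1996).
\bibitem{Jaramillo} J.~L.~Jaramillo, R.~Panosso Macedo, and L.~Al Sheikh, Phys. Rev. X \textbf{11}, 031003 (2021).
\bibitem{Cheung} M.~H.-Y.~Cheung, K.~Destounis, R.~Panosso Macedo, E.~Berti, and V.~Cardoso, Phys. Rev. Lett. \textbf{128}, 111103 (2022).
\bibitem{Berti} E.~Berti \emph{et al.}, Phys. Rev. D \textbf{106}, 084011 (2022).
\bibitem{May} T.~May, A.~Kuntz, N.~Franchini, V.~Boyanov, and V.~Cardoso, \emph{Spectral instabilities in the time domain}, arXiv:2609.35993.
\bibitem{Jia} H.-L.~Jia, W.-D.~Guo, Y.-P.~Zhang, and Y.-X.~Liu, \emph{Spectral butterfly effect and resilient ringdown in thick braneworlds}, arXiv:2604.23364.
\bibitem{JiadS} H.-L.~Jia, W.-D.~Guo, Y.-T.~Gu, and Y.-X.~Liu, \emph{Real part emergence in purely imaginary quasinormal modes in perturbed de Sitter braneworlds}, arXiv:2606.04424.
\bibitem{JiaPS} H.-L.~Jia, W.-D.~Guo, Y.-T.~Gu, and Y.-X.~Liu, \emph{Pseudospectrum of braneworld perturbations}, arXiv:2609.17077.
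\bibitem{Wu} L.-B.~Wu, Y.-S.~Zhou, M.-F.~Ji, X.-Y.~Liu, L.~Xie, and L.-M.~Cao, \emph{The structured pseudospectrum of Schwarzschild black hole}, arXiv:2611.00853.
\bibitem{GW1} D.~Gajic and C.~Warnick, \emph{A model problem for quasinormal ringdown on asymptotically flat or extremal black holes}, arXiv:1910.08481.
\bibitem{GW2} D.~Gajic and C.~Warnick, \emph{Quasinormal modes on Kerr spacetimes}, arXiv:2407.04098.
\bibitem{Flauger} R.~Flauger, L.~McAllister, E.~Pajer, A.~Westphal, and G.~Xu, JCAP \textbf{06}, 009 (2010).
\bibitem{Simon} B.~Simon, Phys. Lett. A \textbf{71}, 211 (1979).
\bibitem{Kato} T.~Kato, Math. Ann. \textbf{162}, 258 (1966).
\bibitem{Boas} R.~P.~Boas, \emph{Entire Functions} (Academic Press, New York, 1954).
\bibitem{Olver} F.~W.~J.~Olver, \emph{Asymptotics and Special Functions} (Academic Press, New York, 1974), Chap.~6.
\bibitem{Denisov} S.~A.~Denisov, \emph{Continuous analogs of polynomials orthogonal on the unit circle and Krein systems}, Int. Math. Res. Surv. \textbf{2006}, 54517 (2006).
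\end{thebibliography}

\end{document}
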